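\documentclass[a4paper]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}
\newcommand{\AOP}{\textsc{And}-\textsc{Or} Path}
\newcommand{\aop}{\textsc{And}-\textsc{Or} path}
\newcommand{\N}{\mathbb N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A Short Proof of a Sharper Delay Bound for Carry Bits\\ with Prescribed Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The carry bits of a binary adder are \aop s, that is, nested formulas such as
$t_0 \land (t_1 \lor (t_2 \land \cdots))$.
Suppose that such a formula has $m$ inputs, that input $t_i$ arrives at time $a(t_i)$,
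and let $W := \sum_i 2^{a(t_i)}$.
Brenner and Hermann proved that it has a circuit of delay at most
$\log_2 W + \log_2\log_2 m + \log_2\log_2\log_2 m + 4.3$.
We give a short, self-contained proof of their theorem.
Its core is a single inequality, which is checked by comparing coefficients.
The proof also removes the triple logarithm and yields the bound
$\log_2 W + \log_2\log_2 m + 4$.
The circuit has size $\mathcal O(m \log_2 m)$ and fanout $\mathcal O(\log_2 m)$,
and it is found in time $\mathcal O(m \log_2^2 m)$.
\end{abstract}

\section{Introduction}

The two alternating formulas
\[
  t_0 \land (t_1 \lor (t_2 \land (\cdots t_{m-1})))
  \quad\text{and}\quad
  t_0 \lor (t_1 \land (t_2 \lor (\cdots t_{m-1})))
\]
are known as \aop s.
We want to evaluate them as early as possible with two-input \AND{} and \OR{} gates,
when each gate takes one unit of time and $t_i$ only becomes available at time $a(t_i) \in \N$.
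The time at which the output is ready is the delay of the circuit.
If all arrival times are $0$, it is the depth.

\subsection{Applications of \AOP{} Optimization}

When two binary numbers with digits $x_i$ and $y_i$ are added, the carries obey
$c_{i+1} = (x_i \land y_i) \lor ((x_i \lor y_i) \land c_i)$.
Unrolling this recurrence turns each carry into an \aop{}.
The same formulas arise when timing-critical paths on a chip are restructured \cite{BHpractice}.
There the inputs come from other logic, so their arrival times differ.

\subsection{Previous Work}

For equal arrival times, Grinchuk \cite{Grinchuk} achieved depth
$\log_2 m + \log_2\log_2 m + \mathcal O(1)$.
By a lower bound of Commentz-Walter \cite{CW}, this is optimal for circuits over $\{\land,\lor\}$
up to an additive constant.
Brenner and Silvanus \cite{BS} reach depth $\log_2 m + \log_2\log_2 m + 0.65$ with linear size.

For general arrival times, every circuit has delay at least $\lceil \log_2 W \rceil$,
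where $W := \sum_{i} 2^{a(t_i)}$ \cite{Golumbic}.
Table~\ref{tab:bounds} lists upper bounds.
The best earlier one that we know of is due to Brenner and Hermann \cite{BH}.
For $m \geq 3$, they construct in time $\mathcal O(m^2 \log_2 m)$ a circuit of delay at most
\begin{equation}\label{eq:BH}
  \log_2 W + \log_2\log_2 m + \log_2\log_2\log_2 m + 4.3\,.
\end{equation}
Its fanout is at most $\log_2 m + \log_2\log_2 m + \log_2\log_2\log_2 m + 3.3$,
and its size is at most $m$ times this number.
The dynamic program in \cite{BHpractice} inherits the guarantee \eqref{eq:BH} from \cite{BH}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
Source & Delay & Size & Fanout\\
\midrule
\cite{RSW}; \cite{HS} & $1.441 \log_2 W + 2.674$ & $\mathcal O(m)$ & $2$\\
\cite{Spirkl} & $\lceil \log_2 W \rceil + 2\sqrt{2\log_2 m - 2} + 6$ & $\mathcal O(m\sqrt{\log_2 m})$ & $2$\\
\cite{BH} & $\log_2 W + \log_2\log_2 m + \log_2\log_2\log_2 m + 4.3$ & $\mathcal O(m \log_2 m)$ & $\mathcal O(\log_2 m)$\\
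Here & $\log_2 W + \log_2\log_2 m + 4$ & $\mathcal O(m \log_2 m)$ & $\mathcal O(\log_2 m)$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for \aop s with prescribed arrival times.}
\label{tab:bounds}
\end{table}

Like Grinchuk, Brenner and Hermann cut the path in two and recurse.
The difficulty is that a late input carries a large, indivisible share of $W$,
so a balanced cut need not exist.
They absorb the imbalance by an extra logarithmic factor in the induction hypothesis,
which becomes the triple logarithm in \eqref{eq:BH}.
Their induction uses three kinds of splits, nested case distinctions and numerical estimates.
For $m < 500$, they rely on the circuits of Held and Spirkl \cite{HS}.

\subsection{Our Contribution}

We prove the delay bound
\[
  \log_2 W + \log_2\log_2 m + 4
\]
for all $m \geq 2$, and with it \eqref{eq:BH} for all $m \geq 3$.
The bounds of \cite{BH} on size, fanout and running time hold for our circuits as well.
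The gates of the path need not alternate.
The lower bound of \cite{CW} shows that the term $\log_2\log_2 m$ is needed, up to an additive constant.

The proof gives each path a cost that is linear in the numbers $2^{a(t_i)}$,
and cuts off the longest prefix that we can afford.
The new step is that the imbalance of this cut is never estimated.
Instead, we add the cost of the remainder to the cost of the \emph{next} prefix, which we cannot afford.
Input by input, this sum is at most the cost of the whole path, so we can afford the remainder.
One kind of split suffices, no logarithm occurs in the induction,
and no other construction is needed for small $m$.

The other ingredients are known, and we reprove what we use.
The split and the induction on the delay follow Grinchuk \cite{Grinchuk}.
Charging the end of the path at a lower rate, rounding up early arrival times,
and the reduction in Section~\ref{sec:general} are ideas from \cite{BH}.
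A recursion on non-alternating paths is used in the exact algorithm of
Brenner, Hermann and Silvanus \cite{BHS}.

Section~\ref{sec:prelim} sets up the notation and two standard lemmas.
The induction is carried out in Section~\ref{sec:cost}.
Section~\ref{sec:circuits} derives the delay bound and then treats size, fanout and running time.
Section~\ref{sec:general} refines the result for paths with few alternations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Formulation}

Throughout, $\N = \{0,1,2,\dots\}$, and circuits consist of two-input \AND{} and \OR{} gates.
Each input $x$ has an \textbf{arrival time} $a(x) \in \N$.
A gate is ready one time unit after the later of its two predecessors,
and the \textbf{delay} of a circuit is the time at which its output is ready.
The \textbf{size} is the number of gates,
and the \textbf{fanout} is the largest number of successors of an input or gate.
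All our circuits are formulas, so only inputs can have several successors.

\begin{definition}
A \textbf{path} on $m \geq 1$ distinct inputs is a formula
\[
  P = t_0 \circ_0 \bigl(t_1 \circ_1 (\cdots (t_{m-2} \circ_{m-2} t_{m-1}) \cdots)\bigr)
  \qquad\text{with } \circ_i \in \{\land,\lor\}.
\]
For $i \leq m-2$, we call $t_i$ an \textbf{$\land$-input} or an \textbf{$\lor$-input}
according to $\circ_i$. The last input is neither.
The path is \textbf{symmetric} if all its gates have the same type, which includes the case $m = 1$.
It is an \aop{} if the types alternate.
\end{definition}

Exchanging $\land$ and $\lor$ in a circuit for $P$ gives a circuit of the same delay for the dual path,
in which every gate type is exchanged.
We may therefore assume $\circ_0 = \land$ whenever this is convenient.

\subsection{Recursive Circuit Construction}

Let $t_k$ be an $\land$-input of a path $P$. We define two shorter paths.
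The \textbf{prefix} is
\[
  P_k := t_0 \circ_0 (\cdots (t_{k-1} \circ_{k-1} t_k) \cdots)\,.
\]
The \textbf{remainder} $Q_k$ arises from $P$ by deleting every $\land$-input $t_i$ with $i \leq k$,
together with its gate $\circ_i$.
For example, $P = t_0 \land (t_1 \lor (t_2 \land (t_3 \lor (t_4 \land t_5))))$ has
$P_2 = t_0 \land (t_1 \lor t_2)$ and $Q_2 = t_1 \lor (t_3 \lor (t_4 \land t_5))$.

\begin{lemma}\label{lem:split}
For every $\land$-input $t_k$ of $P$, we have $P = P_k \land Q_k$ as Boolean functions.
\end{lemma}

\begin{proof}
Suppose that some $\lor$-input $t_i$ with $i < k$ is true.
Then $Q_k$ is true. Moreover $P = P_k$, since the subformula starting at $t_i$ is true in both.
Otherwise, all these $\lor$-inputs are false and can be dropped.
Then $P_k$ is the conjunction of the $\land$-inputs up to $t_k$,
the path $Q_k$ is the subformula starting at $t_{k+1}$,
and $P$ is the conjunction of the two.
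\end{proof}

\subsection{Delay and Weight}

The \textbf{weight} of a signal $x$ that is ready at time $a(x)$ is $W(x) := 2^{a(x)}$.
The weight $W(P)$ of a path is the total weight of its inputs.
Symmetric paths are handled by Huffman's algorithm \cite{Huffman,Golumbic}.

\begin{lemma}\label{lem:sym}
Let $D \in \N$. A symmetric path on $m$ inputs with weight at most $2^D$
has a formula of delay at most $D$ that uses each input once.
It can be found in time $\mathcal O(m \log_2 m)$.
\end{lemma}

\begin{proof}
Keep the signals in a heap, and repeatedly join the two lightest by a gate.
If their weights are $u \leq v$, the new signal has weight $2v$.
All other weights are multiples of $v$, so this step rounds the total weight up to a multiple of $v$.
As $v$ divides $2^D$, the total stays at most $2^D$.
Hence the final signal is ready by time $D$.
\end{proof}

\section{Bounding the Cost for Given Delay}\label{sec:cost}

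The split in Lemma~\ref{lem:split} duplicates inputs.
In our recursion, this will not happen to the last input or to the inputs before the first change of gate type.
Every other input may gain one copy per level, and we charge for these copies in advance.

\begin{definition}
An input $t_i$ of a path $P$ is \textbf{outer} if $i = m-1$ or $\circ_0 = \dots = \circ_i$,
and \textbf{inner} otherwise.
For an integer $d \geq 1$, the \textbf{cost} of $P$ is
\[
  \Phi_d(P) := \sum_{t_i \text{ outer}} W(t_i) \;+\; d \sum_{t_i \text{ inner}} W(t_i)\,.
\]
\end{definition}

\begin{theorem}\label{thm:cost}
Let $d \geq 1$. Every path $P$ with $\Phi_d(P) \leq 2^{d+1}$ has a formula of delay at most $d+2$.
\end{theorem}

\begin{proof}
We use induction on $d$. Note that $W(P) \leq \Phi_d(P) \leq 2^{d+1}$.
For $d = 1$, take $P$ itself.
Since $a(t_i) \leq W(t_i) - 1$ and every weight is at least $1$,
its delay is at most $\max_i a(t_i) + m - 1 \leq W(P) - 1 \leq 3$.

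Let $d \geq 2$. By Lemma~\ref{lem:sym} and duality,
we may assume that $P$ is not symmetric and that $\circ_0 = \land$.
Call a path $R$ on some of the inputs of $P$ \textbf{cheap} if it is symmetric or $\Phi_{d-1}(R) \leq 2^d$.
A cheap path has a formula of delay at most $d+1$, by Lemma~\ref{lem:sym} or by induction.

Let $t_k$ be the last $\land$-input for which $P_k$ is cheap. It exists because $P_0$ is symmetric.
By Lemma~\ref{lem:split}, it suffices to show that $Q_k$ is cheap too.
If no $\land$-input follows $t_k$, then $Q_k$ is symmetric.
Otherwise, let $t_l$ be the next $\land$-input.
Then $P_l$ is not cheap, so it is not symmetric and $\Phi_{d-1}(P_l) > 2^d$.
We claim that
\begin{equation}\label{eq:key}
  \Phi_{d-1}(P_l) + \Phi_{d-1}(Q_k) \;\leq\; \Phi_d(P)\,.
\end{equation}
This gives $\Phi_{d-1}(Q_k) < 2^{d+1} - 2^d = 2^d$, as required.

To prove \eqref{eq:key}, we make three observations.
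An input before $t_l$ is outer in $P_l$ if and only if it is outer in $P$.
Among the inputs before $t_l$, the path $Q_k$ contains only the $\lor$-inputs,
and these are inner in $P$ and outer in $Q_k$.
Finally, $t_l, \dots, t_{m-2}$ are inner in $P$ because $P_l$ is not symmetric.
So the coefficients of $W(t_i)$ in the three costs are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $\Phi_{d-1}(P_l)$ & $\Phi_{d-1}(Q_k)$ & $\Phi_d(P)$\\
\midrule
$i < l$, $t_i$ outer in $P$ & $1$   & $0$        & $1$\\
$i < l$, $t_i$ inner in $P$ & $d-1$ & $\leq 1$   & $d$\\
$i = l$                     & $1$   & $\leq d-1$ & $d$\\
$l < i < m-1$               & $0$   & $\leq d-1$ & $d$\\
$i = m-1$                   & $0$   & $1$        & $1$\\
\bottomrule
\end{tabular}
\end{center}
In each row, the first two entries add up to at most the third.
\end{proof}

The following remark is not needed for the delay bound.

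\begin{rem}
The same argument recovers the technical theorem of \cite[Section~3]{BH}.
That theorem concerns paths
$s_0 \land \dots \land s_{n-1} \land t_0 \land (t_1 \lor (t_2 \land \cdots))$.
Let $D \geq 2$ be an integer, let $w < 2^{D-1}$ be the total weight of the $s_j$,
and let $S$ be the total weight of the $t_i$, where all but the last two are counted $D$ times.
The assertion is that delay $D$ is achievable if $S \leq 1.9\,(2^{D-1} - w)/\log_2 D$.

For $D = 2$, this condition gives $w + S < 4$.
So there are at most two inputs $t_i$, and Lemma~\ref{lem:sym} applies.
For $D \geq 3$, it gives $w + S \leq 2^{D-1}$; if $D = 3$, use that $1.9/\log_2 3 < 1.2$ and that $S$ is an integer.
With $d = D-2$, it therefore suffices to prove Theorem~\ref{thm:cost} for the cost $\Phi'_d$
in which the second-to-last input also has coefficient $1$.

We return to the notation of that proof.
After swapping the last two inputs if necessary, we have $W(t_{m-2}) \leq W(t_{m-1})$.
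Choose $k$ and $l$ exactly as before; only the treatment of $Q_k$ when $l$ exists has to change.
If $l < m-2$, the table gives $\Phi_{d-1}(P_l) + \Phi'_{d-1}(Q_k) \leq \Phi'_d(P)$,
and induction applies to $Q_k$.
If $l = m-2$, let $V$ be the total weight of the $\lor$-inputs.
The table gives $\Phi_{d-1}(P_l) + V + W(t_{m-1}) \leq \Phi'_d(P)$, so $V + W(t_{m-1}) < 2^d$.
Now $Q_k$ is the disjunction of the $\lor$-inputs and the signal $t_{m-2} \land t_{m-1}$,
which has weight $2W(t_{m-1})$.
By Lemma~\ref{lem:sym}, it can be realized with delay $d+1$.
\end{rem}

\section{Constructing Fast Circuits}\label{sec:circuits}

Applied directly, Theorem~\ref{thm:cost} needs $d$ to be about $\log_2 W$.
To make $d$ depend on $m$ alone, we move the origin of time
and let all earlier inputs arrive at the new time $0$.

\begin{theorem}\label{thm:delay}
Every path on $m \geq 2$ inputs with total weight $W$ has a formula of delay at most
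\[
  \log_2 W + \log_2\log_2 m + 4\,.
\]
For $m \geq 3$, this formula also satisfies the bound \eqref{eq:BH}.
\end{theorem}

\begin{proof}
For $m \leq 5$, the path $P$ itself has delay at most $\log_2 W + 4$.
So let $m \geq 6$, and let $d$ be the least positive integer with
\begin{equation}\label{eq:d}
  d(m-2) + 2 \leq 2^d\,.
\end{equation}
Then $d \leq 2\log_2 m$.
Indeed, $r := \lfloor 2 \log_2 m \rfloor \geq 5$ satisfies \eqref{eq:d}, because $rm \leq r^2 + m^2/4$ gives
\[
  r(m-2) + 1 \;\leq\; (r-1)^2 + m^2/4 \;<\; 2^{r-1} + 2^{r-1}\,.
\]

Put $q := \lceil \log_2 (dW) \rceil - d$ and $\tilde a(t_i) := \max\{0,\, a(t_i) - q\}$.
The new weights are at most $2^{-q}W(t_i) + 1$, and the first and last inputs are outer.
With respect to $\tilde a$, we thus have
\[
  \Phi_d(P) \;\leq\; 2^{-q}\, dW + d(m-2) + 2 \;\leq\; 2^d + 2^d\,.
\]
Theorem~\ref{thm:cost} yields a formula of delay at most $d+2$ for $\tilde a$.
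Since $a \leq \tilde a + q$, its delay for $a$ is at most
\[
  d + 2 + q \;=\; \lceil \log_2(dW) \rceil + 2
  \;<\; \log_2 W + \log_2 (2\log_2 m) + 3
  \;=\; \log_2 W + \log_2\log_2 m + 4\,.
\]

The last statement is clear for $m \geq 4$, where $\log_2\log_2\log_2 m \geq 0$.
For $m = 3$, our delay is at most $\log_2 W + 2$, while \eqref{eq:BH} exceeds $\log_2 W + 4$.
\end{proof}

This completes the proof of the delay bound. The remaining parameters can be read off from the construction.

\begin{theorem}\label{thm:size}
Let $F(m) := \log_2 m + \log_2\log_2 m + 2$.
The formula of Theorem~\ref{thm:delay} has fanout at most $F(m)$ and size at most $mF(m)$.
It can be computed in time $\mathcal O(m \log_2^2 m)$, counting arithmetic operations at unit cost.
\end{theorem}

\begin{proof}
We may assume $m \geq 6$. Then $d \geq 2$, and the minimality of $d$ gives
\[
  2^{d-1} < (d-1)(m-2) + 2 \leq dm \leq 2m\log_2 m\,.
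\]
Hence $d < F(m)$.

We show by induction that the formula of Theorem~\ref{thm:cost}
uses each outer input once and each inner input at most $d$ times.
This is clear if no split is made, so consider a split $P = P_k \land Q_k$.
The last input is outer in $Q_k$ and absent from $P_k$.
Any other outer input $t_i$ is an $\land$-input with $P_i$ symmetric, so $i \leq k$.
It is therefore outer in $P_k$ and absent from $Q_k$.
An inner input is used at most $d-1$ times in either part.
If it belongs to both parts, it is outer in $Q_k$ and is used there only once.
This completes the induction. So the fanout is at most $d$,
and the formula has at most $dm$ leaves and fewer gates.

Computing $d$, $q$ and $\tilde a$ takes $\mathcal O(m)$ operations.
After that, all weights and costs are integers of value $\mathcal O(m\log_2 m)$.
In each recursive call, one scan of the path yields the costs of all prefixes, and hence $k$.
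There are at most $d$ levels of recursion.
The paths on one level have at most $dm$ inputs in total, as each of these inputs leads to a leaf of its own.
So all scans together take time $\mathcal O(d^2 m)$,
and all applications of Lemma~\ref{lem:sym} take time $\mathcal O(dm \log_2 m)$.
\end{proof}

\section{Paths with Few Alternations}\label{sec:general}

Theorem~\ref{thm:delay} already allows any sequence of gate types.
If the type rarely changes, the reduction from \cite[Section~5]{BH}
replaces $m$ by the number of runs of equal gates.

\begin{theorem}
Let $P$ be a path on $m$ inputs with total weight $W$ whose gate type changes $c \geq 1$ times.
Then $P$ has a circuit of delay at most
\[
  \log_2 W + \log_2\log_2 (c+1) + 5\,,
\]
fanout at most $F(c+1)$ and size at most $(c+1)F(c+1) + m - c - 1$.
\end{theorem}

\begin{proof}
Divide the inputs into $c+1$ maximal blocks of consecutive inputs of the same type,
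where $t_{m-1}$ joins the block of $t_{m-2}$.
Combine each block with gates of its type as in Lemma~\ref{lem:sym}.
This takes $m-c-1$ gates, and each resulting signal has less than twice the weight of its block.
In terms of these signals, $P$ is an \aop{} on $c+1$ inputs with weight less than $2W$.
Now apply Theorems~\ref{thm:delay} and~\ref{thm:size}.
\end{proof}

\end{document}
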